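\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^N}
\def\irn{\int_{\mathbb{R}^N}}
\def\eps{\varepsilon}
\def\sph{\mathbb{S}^{N-1}}

\title{On the uniqueness of positive solutions to an almost linear elliptic equation with an indefinite nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the equation
\[
-\Delta u=Q_\Omega|u|^{p-2}u\quad\text{in }\rn,\qquad N\geq3,
\]
whose weight equals $1$ on a bounded open set $\Omega$ and $-1$ elsewhere. Clapp, Morales-Encinos, Saldaña and Soares showed that, if $\Omega$ is smooth and $p>2$ is near $2$, then the positive least energy solution is unique and every positive solution is nondegenerate. We give a short proof of this theorem based on one elementary gradient estimate. It uses no blow-up, no Liouville theorem, no spectral theory for the weight and no decay estimates. The same proof gives uniqueness among all positive solutions, which those authors left open. It also applies to nonsmooth sets and yields an explicit range of exponents.

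\medskip

\noindent\textbf{Mathematics Subject Classification:} 35J61, 35A02 (primary); 35B09, 35B45 (secondary).
\end{abstract}

\section{Introduction}

Let $N\geq3$ and let $\Omega\subset\rn$ be nonempty, open and bounded. Set $Q_\Omega:=1$ in $\Omega$ and $Q_\Omega:=-1$ in $\rn\smallsetminus\Omega$. We are concerned with the positive weak solutions of
\begin{equation}\label{main}
\begin{cases}
-\Delta u=Q_\Omega|u|^{p-2}u,\\
u\in X^p:=D^{1,2}(\rn)\cap L^p(\rn),
\end{cases}
\end{equation}
where $2<p<2^*:=\frac{2N}{N-2}$ and $D^{1,2}(\rn):=\{u\in L^{2^*}(\rn):|\nabla u|\in L^2(\rn)\}$. We write $|\cdot|_s$ for the norm of $L^s(\rn)$ and $\|u\|:=|\nabla u|_2$. A \emph{least energy solution} is a solution of the form $\alpha_p^{1/(p-2)}v$, where $v$ is a minimizer for
\begin{equation}\label{alpha}
\alpha_p:=\inf\Big\{\|v\|^2:v\in X^p,\ \irn Q_\Omega|v|^p=1\Big\}.
\end{equation}
A positive solution $u$ is \emph{nondegenerate} if $h=0$ is the only weak solution of
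\begin{equation}\label{lin}
-\Delta h=(p-1)Q_\Omega u^{p-2}h,\qquad h\in D^{1,2}(\rn).
\end{equation}

Equation \eqref{main} describes the limit profiles of Schrödinger equations with a shrinking self-focusing core; see \cite{AS,FW}. The number of its positive solutions depends on $p$. Near $2^*$ even the least energy solutions may fail to be unique \cite[Theorem 1.2]{CMSS}, while for $p<2$ near $2$ there is only one nontrivial nonnegative solution \cite{CSS}. For smooth $\Omega$ and $p>2$ near $2$, Clapp, Morales-Encinos, Saldaña and Soares \cite[Theorem 1.1]{CMSS} proved that there is a unique positive least energy solution and that all positive solutions are nondegenerate. They asked whether uniqueness extends to all positive solutions \cite[Question 1.5]{CMSS}.

Our purpose is to give a simpler proof of their theorem. It leads to the following stronger statement, which also answers their question.

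\begin{theorem}\label{thm:main}
Let $N\geq3$, let $\Omega\subset\rn$ be a nonempty bounded open set of diameter $d$, and let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ in some ball contained in $\Omega$. Set
\[
p_0:=2+e^{-48Nd\sqrt\lambda}.
\]
Then, for every $p\in(2,p_0)$, problem \eqref{main} has exactly one positive solution. This solution has least energy and is nondegenerate.
\end{theorem}

The proof in \cite{CMSS}, the only earlier one we know of, adapts the asymptotic method of \cite{Lin,DGP,Dancer,DIS}; see \cite{CGL} for a recent use of this method. It requires the theory of the eigenvalue problem $-\Delta\phi=\Lambda Q_\Omega\phi$, the convergence of minimizers as $p\to2$, a blow-up analysis with Liouville theorems for two limit problems, and decay estimates that are uniform in $p$. Uniqueness and nondegeneracy are then obtained by two separate limit arguments.

Here we work with one fixed exponent $p=2+\eps$, and the proof has two parts. First, $u^{-\eps/2}$ turns out to be Lipschitz with constant $2N\eps$ for every positive solution $u$. This bounds $u^\eps$ on a ball $B\supset\Omega$ and gives a Harnack inequality there with a constant independent of $\eps$. Second, let $h$ be either a solution of \eqref{lin} or the difference between another positive solution and $u$. We show that $h/u$ vanishes somewhere in $B$ and that its modulus is largest in $B$. If $h\neq0$, a linear combination of $u$ and $h$ then violates the Harnack inequality. Thus one argument proves both assertions.

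Several ingredients have well known origins. Lemma~\ref{lem:grad} is a standard differential form of Harnack's inequality. The choice of a point in Lemma~\ref{lem:lip} is that of Ekeland's principle \cite{Ekeland}, and it plays the role of the doubling lemma of Poláčik, Quittner and Souplet \cite{PQS}; see \cite{Lu} for related universal gradient bounds. The plan of showing that $h$ has a zero and then contradicting this fact goes back to \cite{Lin}. For the weight $Q_\Omega$, producing this zero is the obstacle pointed out in \cite[Remark 3.8]{CMSS}. We overcome it with a Picone-type test function, using convexity in the spirit of Brown and Hess \cite{BH}; see also \cite{FL,Umezu}. Finally, applying Harnack's inequality to the gap between a function and its supremum is the classical device for reducing oscillation \cite{Moser}.

Section~\ref{sec:grad} contains the gradient estimates. In Section~\ref{sec:almost} we recall why least energy solutions exist, derive the uniform bound, and prove Theorem~\ref{thm:main}.

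\section{Gradient estimates}\label{sec:grad}

We call a function \emph{regular} if it belongs to $W^{2,s}_{loc}(\rn)$ for all $s<\infty$. Such a function is of class $C^1$, and relations involving its Laplacian are understood almost everywhere. We write $B_r(y)$ for the open ball of radius $r$ centered at $y$, and $B_r:=B_r(0)$.

\begin{lemma}\label{lem:grad}
If $z>0$ is regular, $k>0$, and $|\Delta z|\leq k^2z$ in $B_{1/k}(y)$, then $|\nabla\ln z(y)|\leq2Nk$.
\end{lemma}

\begin{proof}
After a translation and a dilation, $y=0$ and $k=1$. Let $M(r)$ be the mean of $z$ over $\partial B_r$ and let $M^*:=\sup_{0<r\leq1}M(r)$. By the divergence theorem,
\[
M'(r)\leq r^{1-N}\int_0^rs^{N-1}M(s)\,ds\leq\frac rNM^*\qquad\text{for }0<r<1.
\]
Hence $M^*\leq z(0)+\frac1{2N}M^*$, that is, $M^*\leq\frac{2N}{2N-1}z(0)$. The components of $x(|x|^{-N}-1)$ are harmonic away from the origin and vanish on $\partial B_1$. Green's identity in $B_1\smallsetminus B_t$ gives, as $t\to0$,
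\[
|\sph|\,\nabla z(0)=N\int_{\partial B_1}x\,z\,dS-\int_{B_1}x\big(|x|^{-N}-1\big)\Delta z\,dx.
\]
Therefore $|\nabla z(0)|\leq NM(1)+\int_0^1M(r)\,dr\leq(N+1)M^*\leq2Nz(0)$.
\end{proof}

The next lemma replaces the blow-up analysis. It does not involve the sign of the weight, which is why the boundary of $\Omega$ plays no role.

\begin{lemma}\label{lem:lip}
Let $0<\eps<\frac1{2N}$. If $u>0$ is regular and $|\Delta u|\leq u^{1+\eps}$ in $\rn$, then $\rho:=u^{-\eps/2}$ is Lipschitz in $\rn$ with constant $2N\eps$.
\end{lemma}

\begin{proof}
Fix $x_0\in\rn$ and $\delta\in(2N\eps,1)$. Since $\rho>0$, the function $\rho(x)+\delta|x-x_0|$ attains its minimum at some point $y$. By the triangle inequality,
\begin{equation}\label{cone}
\rho(x)\geq\rho(y)-\delta|x-y|\qquad\text{for all }x\in\rn.
\end{equation}
Set $k:=2/\rho(y)$. In $B_{1/k}(y)$ we have $\rho\geq1/k$ by \eqref{cone}, so $|\Delta u|\leq\rho^{-2}u\leq k^2u$. Lemma~\ref{lem:grad} yields
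\[
|\nabla\rho(y)|=\frac\eps2\rho(y)|\nabla\ln u(y)|\leq2N\eps<\delta.
\]
If $y\neq x_0$, minimality would give $|\nabla\rho(y)|=\delta$. Thus $y=x_0$, and \eqref{cone} reads $\rho(x_0)-\rho(x)\leq\delta|x-x_0|$. As $x_0$ is arbitrary, the claim follows by letting $\delta\searrow2N\eps$.
\end{proof}

\section{The almost linear problem}\label{sec:almost}

From now on $Q:=Q_\Omega$ and $\eps:=p-2$. We use two classical facts about a weak solution $z\in H^1_{loc}(\rn)$ of $-\Delta z=Vz$.
\begin{itemize}
\item[(R)] If $V\in L^{N/2}_{loc}(\rn)$, then $z\in L^s_{loc}(\rn)$ for all $s<\infty$. If also $Vz\in L^s_{loc}(\rn)$ for all $s<\infty$, then $z$ is regular. These are the Brezis--Kato lemma and the Calderón--Zygmund estimates; see \cite[Appendix B]{Struwe}.
\item[(M)] If $V\in L^\infty_{loc}(\rn)$ and $z\geq0$, then either $z\equiv0$ or $z>0$ in $\rn$. This is the strong maximum principle \cite[Theorem 9.6]{GT}.
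\end{itemize}
Since $p<2^*$, (R) shows that the solutions of \eqref{main} and \eqref{lin} are regular. By (M), a nontrivial nonnegative solution of \eqref{main} is positive everywhere.

Fix $\eta\in C_c^\infty(\rn)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_1$, and set $\eta_n(x):=\eta(x/n)$. If $u$ is a positive solution of \eqref{main}, then
\begin{equation}\label{cut}
\lim_{n\to\infty}\irn u^2|\nabla\eta_n|^2=0\qquad\text{and}\qquad\irn Qu^p=\|u\|^2>0.
\end{equation}
Indeed, by Hölder's inequality the first integral is at most $|\nabla\eta|_N^2\big(\int_{|x|>n}u^{2^*}\big)^{2/2^*}$. The second assertion follows by testing \eqref{main} with $\eta_nu$ and letting $n\to\infty$.

\subsection{Existence of ground states}

The following fact is known \cite{FW,CMSS}. We include the usual proof for completeness.

\begin{lemma}\label{lem:exist}
For each $p\in(2,2^*)$, problem \eqref{main} has a positive least energy solution.
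\end{lemma}

\begin{proof}
The constraint in \eqref{alpha} is satisfied by some function in $C_c^\infty(\Omega)$, so $\alpha_p<\infty$. Take a minimizing sequence $(v_n)$. Replacing $v_n$ with $|v_n|$ and passing to a subsequence, we may assume that $v_n\to v\geq0$ weakly in $D^{1,2}(\rn)$, strongly in $L^p(\Omega)$, and a.e. in $\rn$. Fatou's lemma gives $\int_{\rn\smallsetminus\Omega}v^p\leq\int_\Omega v^p-1$. Hence $v\in X^p$, $\irn Qv^p\geq1$, and
\[
\alpha_p\leq\|v\|^2\Big(\irn Qv^p\Big)^{-2/p}\leq\|v\|^2\leq\alpha_p.
\]
As $v\neq0$, it follows that $\alpha_p>0$ and that $v$ is a minimizer. By the Lagrange multiplier rule, $-\Delta v=\alpha_pQv^{p-1}$. So $\alpha_p^{1/(p-2)}v$ solves \eqref{main}, and it is positive by (M).
\end{proof}

\subsection{A uniform bound for positive solutions}

For $t>0$, the maps $u\mapsto t^{-2/\eps}u(\cdot/t)$ and $h\mapsto h(\cdot/t)$ transform \eqref{main} and \eqref{lin} into the same problems for $t\Omega$. Taking $t=3\sqrt\lambda$ and translating, we may assume that
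\[
D\subset\Omega\subset B:=\overline{B_R},\qquad R:=3d\sqrt\lambda,
\]
where $D$ is a ball whose first Dirichlet eigenvalue is $\frac19$. Note that $R>1$, because the first eigenvalue of a ball of radius $r$ exceeds $r^{-2}$. With $H:=e^{8NR}$, the hypothesis $p\in(2,p_0)$ becomes
\begin{equation}\label{small}
0<\eps<H^{-2},
\end{equation}
and we assume it from now on. In particular $\eps<\frac1{16NR}$, so $p<2^*$ and Lemma~\ref{lem:lip} applies to every positive solution of \eqref{main}.

\begin{lemma}\label{lem:harnack}
Let $u$ be a positive solution of \eqref{main}. Then:
\begin{itemize}
\item[$(i)$] $u^\eps\leq\frac14$ in $B_{R+1}$.
\item[$(ii)$] If $z>0$ is regular and $|\Delta z|\leq z$ in $B_{R+1}$, then $\max_B(z/u)\leq H\min_B(z/u)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: Let $\varphi>0$ be a first Dirichlet eigenfunction of $D$. Its outer normal derivative is nonpositive, so
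\[
\int_Du^{1+\eps}\varphi=\int_D(-\Delta u)\varphi=\frac19\int_Du\varphi+\int_{\partial D}u\,\partial_\nu\varphi\leq\frac19\int_Du\varphi.
\]
Hence $u^{-\eps/2}\geq3$ at some point of $D$. By Lemma~\ref{lem:lip}, $u^{-\eps/2}\geq3-2N\eps(2R+1)\geq2$ in $B_{R+1}$.

$(ii)$: By $(i)$, also $|\Delta u|\leq u$ in $B_{R+1}$. Lemma~\ref{lem:grad} with $k=1$, applied to $z$ and to $u$, gives $|\nabla\ln(z/u)|\leq4N$ in $B$. So the oscillation of $\ln(z/u)$ in $B$ is at most $8NR=\ln H$.
\end{proof}

\subsection{Uniqueness and nondegeneracy of positive solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a positive solution of \eqref{main}. In view of Lemma~\ref{lem:exist}, it suffices to prove that $h=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $h$ solves \eqref{lin}. In this case we set $f(t):=\eps t$ for $t\in\mathbb R$.
\item[(b)] $h=v-u$ for a positive solution $v$ of \eqref{main}. In this case we set $f(t):=(1+t)^{1+\eps}-(1+t)$ for $t>-1$.
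\end{itemize}
In both cases $h$ is regular and belongs to $L^{2^*}(\rn)$. With $w:=h/u$, we have
\begin{equation}\label{eq:h}
-\Delta h=Qu^{1+\eps}\big(w+f(w)\big),
\end{equation}
and
\begin{equation}\label{eq:f}
0\leq\frac{f(t)}t\leq\eps(1+|t|)\quad\text{for }t\neq0,\qquad\qquad f'(t)\geq\eps\quad\text{for }t\geq0.
\end{equation}
To check \eqref{eq:f} in case (b), note that $f$ is convex, $f(-1)=f(0)=0$ and $f'(0)=\eps$. This gives the bound on $f'$, as well as $\eps t\leq f(t)\leq0$ for $-1<t<0$. For $t>0$ use $1\leq(1+t)^\eps\leq1+\eps t$.

\medskip

{\sl Step 1. If $\sigma\in\{-1,1\}$, $m\geq0$ and $\sigma w\leq m$ in $B$, then $\sigma w\leq m$ in $\rn$.}

Let $\zeta:=\sigma h-mu$. The open set $\{\zeta>0\}$ does not meet $B$. On this set $Q=-1$ and $\sigma w>m\geq0$, so $\sigma f(w)\geq0$ and
\[
\Delta\zeta=u^{1+\eps}\big(\sigma w-m+\sigma f(w)\big)\geq0.
\]
Thus $\zeta^+:=\max\{\zeta,0\}$ is subharmonic in $\rn$. Since $\zeta^+\leq|h|$, the mean value inequality gives $\zeta^+(x)\leq|B_r|^{-1/2^*}|h|_{2^*}$ for all $x$ and $r$. Letting $r\to\infty$ we get $\zeta^+=0$.

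\medskip

{\sl Step 2. $w$ vanishes at some point of $B$.}

Suppose it does not. Replacing $h$ with $-h$ in case (a), or exchanging $u$ and $v$ in case (b), we may assume that $w>0$ in $B$. Then $w\geq0$ in $\rn$ by Step~1. By \eqref{eq:h} and \eqref{eq:f}, $-\Delta h=Vh$ with $V$ locally bounded, so (M) gives $w>0$ in $\rn$. Hence $f(w)>0$ and $f'(w)\geq\eps$ everywhere. From \eqref{main} and \eqref{eq:h},
\[
-\operatorname{div}(u^2\nabla w)=h\Delta u-u\Delta h=Qu^pf(w).
\]
We test this identity with $\eta_n^2/f(w)\in C_c^1(\rn)$ and use $2ab-\eps b^2\leq a^2/\eps$ to obtain
\[
\irn Qu^p\eta_n^2=\irn u^2\left(2\nabla\eta_n\cdot\frac{\eta_n\nabla w}{f(w)}-f'(w)\Big|\frac{\eta_n\nabla w}{f(w)}\Big|^2\right)\leq\frac1\eps\irn u^2|\nabla\eta_n|^2.
\]
By \eqref{cut}, the left-hand side tends to $\|u\|^2>0$ and the right-hand side tends to $0$. This is a contradiction.

\medskip

{\sl Step 3. $h=0$.}

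Let $m:=\max_B|w|$. By Step~1, $|w|\leq m$ in $\rn$. Suppose that $m>0$. We may assume that
\[
1+m\leq H.
\]
In case (a) we simply normalize $h$ so that $m=1$. In case (b), $|\Delta v|\leq v$ in $B_{R+1}$ by Lemma~\ref{lem:harnack}$(i)$, and $v/u=1$ somewhere in $B$ by Step~2. So Lemma~\ref{lem:harnack}$(ii)$ gives $-1<w\leq H-1$ in $B$, and $m\leq H-1$ because $H\geq2$.

Set $\theta:=\eps H$. By \eqref{eq:f}, $|f(w)|\leq\theta m$ in $\rn$. Choose $\sigma\in\{-1,1\}$ with $\max_B\sigma w=m$, and define
\[
z:=(1+\theta)mu-\sigma h.
\]
Then $z\geq\theta mu>0$ and $u|f(w)|\leq z$ in $\rn$. Using \eqref{eq:h} and Lemma~\ref{lem:harnack}$(i)$,
\[
|\Delta z|=u^\eps\,\big|z-\sigma uf(w)\big|\leq2u^\eps z\leq z\qquad\text{in }B_{R+1}.
\]
The quotient $z/u$ equals $\theta m$ at a point of $B$ where $\sigma w=m$, and it equals $(1+\theta)m$ at the point given by Step~2. Lemma~\ref{lem:harnack}$(ii)$ therefore yields
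\[
1+\theta\leq H\theta=\eps H^2,
\]
which contradicts \eqref{small}. Hence $m=0$, that is, $h=0$.
\end{proof}

\begin{remark}
The linearized equation has no nontrivial bounded solution either. The proof above only used that $h\in H^1_{loc}(\rn)\cap L^{2^*}(\rn)$, so it is enough to see that a bounded weak solution $h\in H^1_{loc}(\rn)$ lies in $L^{2^*}(\rn)$. By Lemma~\ref{lem:lip} and \eqref{small}, there is $L>R$ such that $u^\eps\geq(3N\eps|x|)^{-2}\geq2N|x|^{-2}$ for $|x|\geq L$. In this region, $A|x|^{2-N}+t|x|^2$ is a supersolution for $-\Delta+(p-1)u^\eps$ whenever $A,t\geq0$. Take $A:=L^{N-2}|h|_\infty$, compare with $\pm h$ in large annuli, and let $t\searrow0$. This gives $|h|\leq A|x|^{2-N}$ for $|x|\geq L$, so $h\in L^{2^*}(\rn)$.
\end{remark}

\end{document}
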